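\documentclass[12pt]{article}
\usepackage{mathrsfs}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{indentfirst}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\fk}[1]{\mathfrak{#1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Qlb}{\overline{\mathbb{Q}}_\ell}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Perv}{\mathrm{Perv}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Groth}{\underline{\mathrm{Groth}}}
\newcommand{\Spr}{\underline{\mathrm{Spr}}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\sm}{\mathrm{sm}}
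\newcommand{\rs}{\mathrm{rs}}
\newcommand{\res}{\mathrm{res}}

\title{\Large Geometric Satake equivalence and Springer correspondence via equivariant localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bando's theorem comparing the geometric Satake equivalence for small representations with the Springer correspondence, in equal characteristic and in sufficiently ramified mixed characteristic.
The two Weyl group actions are compared inside a single equivariant stalk.
The proof needs neither a reduction of the functors to rank one nor the classification of root systems, and the residue characteristic need not be good.
\end{abstract}

\section{Introduction}

The geometric Satake equivalence realizes representations of the Langlands dual group $\check G$ as perverse sheaves on the affine Grassmannian of a reductive group $G$; see \cite{MV} in equal characteristic and \cite{Zhumixed} in mixed characteristic.
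The Springer correspondence realizes representations of the Weyl group $W$ as perverse sheaves on the nilpotent cone.
Over $\mathbb{C}$, Achar--Henderson \cite{AH} and Achar--Henderson--Riche \cite{AHR} connected the two through the zero weight spaces of small representations.
Bando \cite{Ban} extended this to \'etale sheaves and to mixed characteristic.

We give simpler proofs of both theorems of \cite{Ban}.
Let $k$ be an algebraically closed field of characteristic $p>0$.
The first theorem is needed in order to state the second.

\begin{thm}\label{thm:isomintro}
Let $G_{\ZZ}$ be a split reductive group over $\ZZ$ and $\mu$ a dominant cocharacter.
There is an integer $N>0$ with the following property.
If $F_1,F_2$ are complete discretely valued fields with residue field $k$ and $v_{F_i}(p)\geq N$, then the groups $G_i=G_{\ZZ}\otimes\cO_{F_i}$ have canonically isomorphic perfect Schubert varieties
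\[
\Gr_{G_1,\leq\mu}\cong\Gr_{G_2,\leq\mu},
\]
compatibly with the Schubert cells.
\end{thm}

Now let $F$ be one such field, $\cO$ its ring of integers, and $G$ a connected reductive group over $\cO$ with special fiber $\bar G$.
When $v_F(p)$ is large or infinite, there is a square of functors
\[
\xymatrix@C=45pt{
\Perv_{L^+G}(\Gr_G^{\sm},\Qlb)\ar[r]^-{\mathscr{S}_G^{\sm}}\ar[d]_{\Psi_G}
&\Rep(\check G,\Qlb)_{\sm}\ar[d]^{\Phi_{\check G}}\\
\Perv_{\bar G}(\cN_G^{p^{-\infty}},\Qlb)\ar[r]_-{\mathbb{S}_G}&\Rep(W,\Qlb).
}
\]
Its sides, defined in \S\ref{scn:GSSC}, are as follows.
\begin{enumerate}
\item[(1)] $\mathscr{S}_G^{\sm}$ is the Satake equivalence for small representations.
\item[(2)] $\mathbb{S}_G=\Hom(\Spr,-)$, where $\Spr$ is the Springer sheaf.
\item[(3)] $\Phi_{\check G}(V)$ is the zero weight space of $V$, twisted by the sign character.
\item[(4)] $\Psi_G$ restricts a sheaf to an open subset $\cM\subset\Gr_G^{\sm}$ and pushes it forward along a map $\pi$ to the perfected nilpotent cone.
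\end{enumerate}

\begin{thm}\label{thm:mainintro}
There is a constant $C_{\bar G}$, depending only on $\bar G$, such that for $v_F(p)\geq C_{\bar G}$ one has a canonical isomorphism
\[
\Phi_{\check G}\circ\mathscr{S}_G^{\sm}\cong\mathbb{S}_G\circ\Psi_G.
\]
\end{thm}

This is the main theorem of \cite{Ban}, where $p$ is assumed to be good for $G$.
The proof there follows \cite{AHR}.
One constructs restriction to Levi subgroups on all four categories, intertwines these restrictions with all four functors, verifies four $2$-categorical compatibilities with transitivity, and finally computes in semisimple rank one.
This uses \cite[\S\S4--7 and the appendices]{AHR}, as well as the monoidality of constant term functors proved by Fargues--Scholze \cite{FS}.
Moreover, the definition of $\Psi_G$ requires that $\pi$ be finite with nilpotent image.
In \cite{AH} and \cite{Ban} this is checked type by type, using the classification of nilpotent orbits.

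None of these steps is needed here.
The properties of $\pi$ follow by examining one torus-invariant curve (Proposition \ref{prop:finite}).
Adjunction and base change then identify the vector spaces underlying the two sides of Theorem \ref{thm:mainintro}; this is the restriction to the torus which also appears in \cite{AHR}.
To compare the two actions of $W$, we embed this vector space into the localized torus-equivariant stalk at the base point, on which $W$ acts through the normalizer of the torus.
This third action agrees with the Satake action by Tannakian duality (Proposition \ref{prop:Satake}).
It agrees with the Springer action up to sign because the product of the positive roots is anti-invariant (Proposition \ref{prop:Springer}).

Several of the ideas come from earlier work.
Proposition \ref{prop:Springer} is a sheaf-theoretic form of the Joseph--Hotta description of Springer representations \cite{Jos,Hot}.
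Proposition \ref{prop:Satake} is a stalk version of a conjecture of Muthiah \cite{Mut} on equivariant multiplicities, which was proved over $\mathbb{C}$ by Baumann--Kamnitzer--Knutson \cite{BKK}.
Muthiah obtained the small type $A$ case from Springer theory and the Joseph--Hotta theorem, and our argument runs in the opposite direction.
The action of the normalizer on equivariant costalks was determined over $\mathbb{C}$ by Ginzburg--Riche \cite{GR}, by reduction to rank one.
We use none of these results.
Our proof of Proposition \ref{prop:Satake} does borrow the equivariant lifts of weight vectors from Yun--Zhu \cite[Lemma 2.2]{YZ}, and the treatment of their products by equivariant cohomology from Zhu \cite[\S5.3]{Zhueq}.
For Theorem \ref{thm:isomintro} we keep Bando's embedding into an ordinary Grassmannian, and observe that its equivariance makes the comparison of Demazure resolutions unnecessary.

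\section{Notations}\label{scn:notations}

The field $F$ is either $k((t))$ or a finite totally ramified extension of the fraction field of the Witt vectors of $k$.
We fix a uniformizer $\varpi$, equal to $t$ in the first case, and normalize $v_F(\varpi)=1$.
For a perfect $k$-algebra $A$, let $\cO_A$ be $A[[t]]$ or the ring of $\cO$-Witt vectors of $A$, respectively.
Elements of $\cO_A[1/\varpi]$ have unique Teichm\"uller expansions $\sum_{i\gg-\infty}[a_i]\varpi^i$.
Since $[\,\cdot\,]$ is additive modulo $p$, we have a ring isomorphism
\begin{equation}\label{eqn:trunc}
\cO_A/\varpi^N\cong A[t]/t^N,\qquad \sum[a_i]\varpi^i\mapsto\sum a_it^i,
\qquad\text{if }v_F(p)\geq N.
\end{equation}

The group $G$ is split.
We fix a Borel subgroup and a maximal torus, and regard $G\supset B\supset T$ as the base change of a split triple over $\ZZ$.
Let $U$ be the unipotent radical of $B$.
Bars denote special fibers, and $\fk g,\fk b,\fk t,\fk u$ are their Lie algebras.
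In every characteristic, $\fk g=\bar G\cdot\fk b$ and the nilpotent cone is $\cN=\cN_G=\bar G\cdot\fk u$ \cite[14.25, 14.26]{Bor}.
We write $2\rho$ for the sum of the positive roots, $\gamma$ for the sum of the positive coroots, and $\varepsilon$ for the sign character of $W$.

Sheaves are \'etale $\Qlb$-sheaves with $\ell\neq p$, and Tate twists are trivialized once and for all.
When dealing with sheaves we do not distinguish a variety $X$ from its perfection $X^{p^{-\infty}}$.

We write $H_T^*$ for $\bar T$-equivariant cohomology.
On an $L^+G$-space, the perfection of $\bar T$ acts through Teichm\"uller lifts.
Put
\[
R=H_T^*(\mathrm{pt})=\mathrm{Sym}(\XX^\bullet(T)\otimes\Qlb),\qquad K=\mathrm{Frac}(R),\qquad (-)_K=K\otimes_R(-).
\]
Let $\cA$ be a $\bar T$-equivariant constructible complex on a variety $X$.
For a stable locally closed subset $i\colon Z\hookrightarrow X$, put $H^*_{T,Z}(\cA)=H_T^*(Z,i^!\cA)$.
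If $x\in Z$ is a fixed point, the morphism $i^!\to i^*$ gives a map to the equivariant stalk,
\[
\res_x\colon H^*_{T,Z}(\cA)\to H_T^*(\cA_x).
\]
We use two standard facts (see \cite[\S6]{GKM}, and \cite[\S A.3.5]{Zhumixed} for equivariant cohomology of perfect schemes).
\begin{enumerate}
\item[(E1)] (Localization.) If $X$ has finitely many fixed points $x$, restriction gives an isomorphism $H_T^*(X,\cA)_K\cong\bigoplus_xH_T^*(\cA_x)_K$.
\item[(E2)] (Leray--Hirsch.) If $X$ and $\cA$ are equivariant under $J=\bar G$ or $L^+G$, then $H_T^*(X,\cA)=R\otimes_{R^W}H_J^*(X,\cA)$.
The action of $W$ on the first factor is the action induced by the normalizer of the torus.
\end{enumerate}
We call the action in (E2) the \emph{normalizer action}.
It commutes with the maps induced by $J$-equivariant morphisms of complexes.

\section{Preliminaries on affine Grassmannians and geometric Satake equivalences}

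The material of this section is in \cite[\S\S2, 5]{Zhueq} for equal characteristic and in \cite[\S\S1, 2]{Zhumixed} and \cite{BS} for mixed characteristic.

\subsection{Affine Grassmannians}

The groups $LG$, $L^+G$, $L^NG$ send a perfect $k$-algebra $A$ to $G(\cO_A[1/\varpi])$, $G(\cO_A)$, $G(\cO_A/\varpi^N)$, respectively.
Put $\Gr=\Gr_G=LG/L^+G$.
The $\bar T$-fixed points of $\Gr$ are the points $\varpi^\lambda$ with $\lambda\in\XX_\bullet(T)$, and we write $o=\varpi^0$ for the base point.
For dominant $\mu$, the Schubert cell $\Gr_\mu=L^+G\cdot\varpi^\mu$ has closure $\Gr_{\leq\mu}=\bigcup_{\lambda\leq\mu}\Gr_\lambda$, which is the perfection of a projective variety.

The semi-infinite orbits
\begin{equation}\label{eqn:attractor}
S_\lambda=LU\cdot\varpi^\lambda=\{x\in\Gr\mid\lim_{a\to0}\gamma(a)x=\varpi^\lambda\}
\end{equation}
partition $\Gr$, and $S_{\leq\lambda}=\bigcup_{\nu\leq\lambda}S_\nu$ is closed and contains $S_\lambda$ as an open subset.

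\begin{defi}
A cocharacter $\mu$ is small if it lies in the coroot lattice and no double of a coroot lies in the convex hull of $W\mu$.
We let $\Gr^{\sm}$ be the union of the cells $\Gr_\mu$ with $\mu$ small and dominant.
\end{defi}
Thus $\Gr^{\sm}$ is a finite union of Schubert varieties, each containing $o$.

\subsection{Geometric Satake equivalence}

The functor $H^*(\Gr,-)$ on $(\Perv_{L^+G}(\Gr,\Qlb),\star)$ is monoidal, and $\check G$ is its group of tensor automorphisms.
This gives the equivalence
\[
\mathscr S_G\colon\Perv_{L^+G}(\Gr,\Qlb)\to\Rep(\check G,\Qlb),\qquad\cF\mapsto V=H^*(\Gr,\cF).
\]
We need to recall how the maximal torus $\check T\subset\check G$ and the monoidal structure are constructed.

\begin{enumerate}
\item[(S1)] The cohomology $H^*_{S_\lambda}(\cF)$ of the $!$-restriction of $\cF$ to $S_\lambda$ is concentrated in degree $d(\lambda)=-\langle2\rho,\lambda\rangle$.
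The maps
\[
H^{d(\lambda)}_{S_\lambda}(\cF)\xleftarrow{\ \sim\ }H^{d(\lambda)}_{S_{\leq\lambda}}(\cF)\longrightarrow V
\]
identify it with the $\check T$-weight space $V_\lambda$.

\item[(S2)] Let $\widetilde\Gr=LG\times^{L^+G}\Gr$, let $\mathrm m\colon\widetilde\Gr\to\Gr$ be the action map, and let $p_1,p_2\colon[L^+G\backslash\widetilde\Gr]\to[L^+G\backslash\Gr]$ be the two projections.
Then $\cF\star\cF'=\mathrm m_*(p_1^*\cF\otimes p_2^*\cF')$.
The product $a\cdot b=p_1^*a\cup p_2^*b$ is $R^W$-bilinear and gives an isomorphism
\[
H^*_{L^+G}(\Gr,\cF)\otimes_{R^W}H^*_{L^+G}(\Gr,\cF')\cong H^*_{L^+G}(\Gr,\cF\star\cF').
\]
Applying $\Qlb\otimes_{R^W}(-)$ yields the monoidal structure of $H^*(\Gr,-)$.
\end{enumerate}

For (S1), see \cite[Theorems 3.5, 3.6]{MV} and \cite[\S2.2]{Zhumixed}.
We have interchanged $B$ and its opposite, in order to label the weights as in \cite{AHR,Ban}.
For (S2), see \cite[\S2.3]{Zhumixed}.
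This monoidal structure agrees with the one defined by fusion; see \cite[\S5.2]{Zhueq} in equal characteristic and \cite{Ban2} in mixed characteristic.
The Weyl group of $\check G$ is identified with $W$ through its action on $\XX^\bullet(\check T)=\XX_\bullet(T)$.

\section{Partial isomorphism between affine Grassmannians}

For a finite set $\Sigma$ of dominant cocharacters, put $\Gr_{\leq\Sigma}=\bigcup_{\mu\in\Sigma}\Gr_{\leq\mu}$.
Theorem \ref{thm:isomintro} is the case $\Sigma=\{\mu\}$ of the following.

\begin{thm}\label{thm:isom}
There is an integer $N>0$, depending only on $G_\ZZ$ and $\Sigma$, such that the following holds whenever $v_{F_1}(p),v_{F_2}(p)\geq N$.
The group $L^+G_i$ acts on $\Gr_{G_i,\leq\Sigma}$ through $L^NG_i$, and there is a unique isomorphism
\[
\alpha\colon\Gr_{G_1,\leq\Sigma}\xrightarrow{\ \sim\ }\Gr_{G_2,\leq\Sigma}
\]
which sends each point $\varpi_1^\lambda$ to $\varpi_2^\lambda$ and is equivariant for the identification $L^NG_1\cong L^NG_2$ given by \eqref{eqn:trunc}.
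\end{thm}

\begin{proof}
Choose a closed embedding $G_\ZZ\subset\GL_n$ in which $T_\ZZ$ is diagonal.
Choose $m\in\ZZ$ and $N>0$ so that each of the finitely many $\lambda$ with $\varpi^\lambda\in\Gr_{\leq\Sigma}$ has all its entries $\lambda_1,\dots,\lambda_n$ in $[m,m+N]$.
These choices do not involve the field.
Let $Y$ be the perfection of the Grassmannian of quotients, of all dimensions, of the $k$-vector space $(k[t]/t^N)^n$.

Suppose that $v_F(p)\geq N$.
An $A$-point of $\Gr_{\leq\Sigma}$ defines a lattice $\Lambda$, locally of the form $g\cO_A^n$, and
\[
\varpi^{m+N}\cO_A^n\subset\Lambda\subset\varpi^m\cO_A^n.
\]
Indeed, these inclusions express the vanishing of certain Teichm\"uller coefficients of $g$ and $g^{-1}$; they hold at geometric points, and $A$ is reduced.
By \eqref{eqn:trunc}, the module $Q=\cO_A^n/\varpi^{-m}\Lambda$ is a quotient of $(A[t]/t^N)^n$.
It is finitely presented over $A$, and its formation commutes with base change.
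Its fiber dimension $v_F(\det g)-nm$ is locally constant.
As $A$ is reduced, $Q$ is projective over $A$.
We obtain a morphism
\[
\iota\colon\Gr_{\leq\Sigma}\to Y,\qquad\Lambda\mapsto Q.
\]

This morphism is injective on geometric points, since $Q$ determines $\Lambda$ and $G(F)\cap\GL_n(\cO)=G(\cO)$, also after extending $k$.
Its source is the perfection of a projective variety, so it is a universal homeomorphism onto a closed perfect subscheme of $Y$.
A universal homeomorphism of perfect schemes is an isomorphism \cite[Lemma 3.8]{BS}.
Hence $\iota$ is a closed immersion.

Now $\iota$ is equivariant for $L^+G\to L^NG$, and $\iota(\varpi^\lambda)=\bigoplus_jk[t]/t^{\lambda_j-m}$.
The $k$-points of its image therefore form the union of the $G_\ZZ(k[t]/t^N)$-orbits of these quotients.
So the image does not depend on $F$, and $\alpha=\iota_2^{-1}\circ\iota_1$ has the required properties.

These properties force
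\begin{equation}\label{eqn:alpha}
\alpha(g_1\varpi_1^\lambda)=g_2\varpi_2^\lambda
\end{equation}
whenever $g_1\in G_1(\cO_{F_1})$ and $g_2\in G_2(\cO_{F_2})$ have the same image in $G_\ZZ(k[t]/t^N)$.
Morphisms between perfections of varieties are determined by their values on $k$-points, so $\alpha$ is unique.
\end{proof}

Formula \eqref{eqn:alpha} shows that $\alpha$ matches the Schubert cells, that it is transitive for three fields, and that it commutes with enlarging $\Sigma$ and with homomorphisms of split triples over $\ZZ$ (take the larger of the two integers $N$).
This is the canonicity asserted in \cite{Ban}.
The isomorphism constructed there also satisfies \eqref{eqn:alpha}, so it equals ours.

\begin{rmk}
The required ramification is no larger than in \cite{Ban}.
For a single $\mu$, the integer used there satisfies our condition on $N$.
For several $\mu$, one may take the maximum of these integers and glue, since intersections of closed perfect subschemes are reduced.
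\end{rmk}

\section{Geometric Satake equivalence and Springer correspondence}\label{scn:GSSC}

\subsection{Preliminaries on Springer correspondence}\label{ssc:Springer}

Put $r=\dim\bar G/\bar B$, and consider the action maps
\[
\mu_{\cN}\colon\widetilde\cN=\bar G\times^{\bar B}\fk u\to\cN,\qquad
\mu_{\fk g}\colon\widetilde{\fk g}=\bar G\times^{\bar B}\fk b\to\fk g.
\]
Set $\Spr=\mu_{\cN*}\Qlb[2r]$ and $\Groth=\mu_{\fk g*}\Qlb[\dim\fk g]$.
The sheaf $\Spr$ is perverse, and it is a shift of $\Groth|_{\cN}$.

Let $\fk t_\rs\subset\fk t$ be the locus where the differentials of all the roots are nonzero, and suppose first that it is nonempty.
Over $\fk g_\rs=\bar G\cdot\fk t_\rs$, the map $\mu_{\fk g}$ is the Galois covering $\bar G/\bar T\times\fk t_\rs\to\fk g_\rs$, with deck transformations
\begin{equation}\label{eqn:deck}
(g\bar T,h)\cdot w=(g\dot w\bar T,w^{-1}h).
\end{equation}
The sheaf $\Groth$ is the intermediate extension of its restriction to $\fk g_\rs$; see \cite[\S13]{Jan}.
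Pullback along \eqref{eqn:deck} therefore defines a left action $\sigma$ of $W$ on $\Groth$, and hence on $\Spr$.
For $M\in\Perv_{\bar G}(\cN,\Qlb)$, one sets
\[
\mathbb S_G(M)=\Hom(\Spr,M),\qquad w\cdot f=f\circ\sigma(w)^{-1}.
\]

The set $\fk t_\rs$ is nonempty if $p\neq2$ or if $G$ is adjoint.
When it is empty, as for $\mathrm{SL}_2$ with $p=2$, we define $\sigma$ by using the Lie algebra of the adjoint group, on which $\bar G$ still acts.
The same replacement is then understood in the proof of Proposition \ref{prop:Springer}.
It changes neither $\widetilde\cN$ nor the perfection of $\cN$.
Indeed, the map of nilpotent cones is proper and surjective because they have the same resolution.
It is injective because two nilpotent elements differing by an element of $\mathrm{Lie}\,Z(\bar G)\subset\fk t$ are equal, as one sees by conjugating one of them into $\fk u$.

\subsection{Functors $\mathscr S_G^{\sm}$ and $\Phi_{\check G}$}

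Under $\mathscr S_G$, the sheaves supported on $\Gr^{\sm}$ correspond to the category $\Rep(\check G,\Qlb)_{\sm}$ of representations all of whose weights are small.
This restricted equivalence is $\mathscr S_G^{\sm}$.
We set $\Phi_{\check G}(V)=V_0\otimes\varepsilon$, where $W=N_{\check G}(\check T)/\check T$ acts on $V_0$ in the natural way.

\subsection{Functor $\Psi_G$}\label{ssc:Psi}

Suppose first that $\cO=k[[t]]$, and work with reduced varieties before perfection.
Put $z=t^{-1}$.
The map $g\mapsto g\cdot o$ identifies $\ker(\bar G(k[z])\to\bar G(k))$ with an open subset $\Gr_0^-$ of $\Gr$ \cite[\S2.3]{Zhueq}.
Thus a point of $\Gr_0^-$ is a morphism $g\colon\mathbb A^1\to\bar G$ with $g(0)=1$, and $o$ is the constant morphism.
Following \cite{AH}, define
\[
\cM=\Gr^{\sm}\cap\Gr_0^-,\qquad\pi\colon\cM\to\fk g,\quad g\mapsto\frac{dg}{dz}(0).
\]
The subset $\cM$ is open and dense in $\Gr^{\sm}$.
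The group $\bar G$ acts on it by conjugation, and $\pi$ is equivariant.

\begin{prop}\label{prop:finite}
For every $p$, the following hold.
\begin{enumerate}
\item[(i)] The morphism $\pi$ is finite, and $\pi^{-1}(0)=\{o\}$ as a set.
\item[(ii)] We have $\pi(\cM)\subset\cN$, and $\pi^{-1}(\fk u)=S_0\cap\Gr^{\sm}$ as sets.
\end{enumerate}
\end{prop}

\begin{proof}
Every morphism $\mathbb A^1\to\bar T$ is constant, so $o$ is the only point of $\cM$ with values in $\bar T$.
We use this in both parts.

(i) Let $\Gm$ act on $\cM$ by loop rotation, $(c\cdot g)(z)=g(cz)$.
An embedding $\bar G\subset\GL_n$ realizes $\cM$ as a closed subvariety of an affine space of matrix polynomials $1+x_1z+x_2z^2+\cdots$ of bounded degree.
Here $x_i$ has weight $i$, and $\pi=x_1$.
By the graded Nakayama lemma, it is enough to show that $Z=\pi^{-1}(0)$ has no point other than $o$.

Otherwise $(Z\setminus\{o\})/\Gm$ is a nonempty projective variety, so it has a $\bar T$-fixed point.
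This gives a point $g\in Z\setminus\{o\}$ whose orbit under $\bar T\times\Gm$ is one-dimensional.
Its stabilizer is the kernel of a character $(\chi,q)\in\XX^\bullet(T)\times\ZZ$.
Since $\Gm$ moves $g$, we may assume $q>0$.
Thus
\begin{equation}\label{eqn:curve}
s\,g(z)\,s^{-1}=g(cz)\qquad\text{whenever }s\in\bar T\text{ and }\chi(s)=c^q.
\end{equation}
We have $\chi\neq0$, since $g$ does not take all its values in $\bar T$.
By \eqref{eqn:curve}, $g$ takes values in the centralizer $L$ of the subtorus $(\ker\chi)^\circ_{\mathrm{red}}$.
This is a connected reductive group of semisimple rank at most one.
Choose a cocharacter $\delta$ with $\langle\chi,\delta\rangle>0$.
Again by \eqref{eqn:curve}, conjugation by $\delta(a^q)$ contracts every value of $g$ to $1$ as $a\to0$.
The elements of $L$ contracted in this way form either the trivial group or one root subgroup.
Hence $g=u_\alpha(f)$ for a root $\alpha$ and a nonzero polynomial $f\in zk[z]$.

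As $\pi(g)=0$, the degree $l$ of $f$ is at least $2$.
We have $f^{-1}\in t^lk[[t]]^\times$, so the identity
\[
\begin{pmatrix}1&f\\0&1\end{pmatrix}
=\begin{pmatrix}1&0\\f^{-1}&1\end{pmatrix}
\begin{pmatrix}0&f\\-f^{-1}&0\end{pmatrix}
\begin{pmatrix}1&0\\f^{-1}&1\end{pmatrix}
\]
shows that $g$ lies in the $L^+G$-orbit of $t^{l\check\alpha}$.
The segment from $-l\check\alpha$ to $l\check\alpha$ contains $2\check\alpha$, which contradicts $g\in\Gr^{\sm}$.

(ii) Suppose that $\pi(g)\in\fk b$.
As $a\to0$, the element $\gamma(a)\pi(g)$ tends to the $\fk t$-component of $\pi(g)$.
Since $\pi$ is proper, $\gamma(a)g$ also has a limit in $\cM$.
This limit is fixed by $\gamma$, so it has values in $\bar T$ and equals $o$.
Therefore $g\in S_0$, and the $\fk t$-component of $\pi(g)$ is $\pi(o)=0$.
We have shown that $\pi^{-1}(\fk b)=\pi^{-1}(\fk u)\subset S_0$.
Since $\fk g=\bar G\cdot\fk b$, this also gives $\pi(\cM)\subset\cN$.

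Conversely, let $x\in S_0\cap\Gr^{\sm}$.
By \eqref{eqn:attractor}, $x$ lies in the $\bar T$-stable open neighborhood $\cM$ of $o$, and $\gamma(a)\pi(x)\to0$.
Hence $\pi(x)\in\fk u$.
\end{proof}

Now pass to perfections, and let $\cO$ be arbitrary.
Let $C=C_{\bar G}$ be the integer of Theorem \ref{thm:isom} for the set of small dominant cocharacters, and assume $v_F(p)\geq C$.
As in \cite{Ban}, we transport $\cM$ and $\pi$ along
\[
\Gr_G^{\sm}\cong\Gr^{\sm}_{\bar G\otimes_kk[[t]]}.
\]
The perfection of $\bar G$ acts on $\Gr_G^{\sm}$ as the constant subgroup of $L^CG$, by \eqref{eqn:trunc}.
This action extends the Teichm\"uller action of $\bar T$.
The isomorphism preserves $o$, so by \eqref{eqn:attractor} it preserves $S_0\cap\Gr^{\sm}$.
Thus Proposition \ref{prop:finite} remains valid, with $\pi$ the perfection of a finite morphism.

Let $j\colon\cM\hookrightarrow\Gr^{\sm}$ be the inclusion.
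Open restriction and finite direct image preserve perversity, so we obtain
\[
\Psi_G=\pi_*j^*=\pi_*j^!\colon\Perv_{L^+G}(\Gr^{\sm},\Qlb)\to\Perv_{\bar G}(\cN^{p^{-\infty}},\Qlb).
\]

\subsection{Statement of main theorem and plan of proof}

\begin{thm}[restatement of Theorem \ref{thm:mainintro}]\label{thm:main}
If $v_F(p)\geq C_{\bar G}$, then $\Phi_{\check G}\circ\mathscr S_G^{\sm}$ and $\mathbb S_G\circ\Psi_G$ are canonically isomorphic.
\end{thm}

We compare the Satake action with the normalizer action in \S\ref{ssc:Satakeaction}, and do the same for the Springer action in \S\ref{ssc:Springeraction}.
Neither comparison involves smallness or ramification.
Proposition \ref{prop:finite} then joins the two in \S\ref{ssc:proof}.

\subsection{Weyl group action on the Satake side}\label{ssc:Satakeaction}

Let $\cF\in\Perv_{L^+G}(\Gr,\Qlb)$ and $V=\mathscr S_G(\cF)$.
The cohomology in (S1) is concentrated in one degree, so
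\begin{equation}\label{eqn:free}
H^*_{T,S_\lambda}(\cF)=R\otimes V_\lambda,
\end{equation}
with $V_\lambda$ placed in degree $d(\lambda)$.
In particular $V_0=H^0_{T,S_0}(\cF)$.

\begin{prop}\label{prop:Satake}
The map $\res_o\colon V_0\to H_T^*(\cF_o)_K$ is injective, and it is $W$-equivariant for the normalizer action on the target.
\end{prop}

\begin{proof}
Write $H=H_T^*(\Gr,\cF)$ and $H_\lambda=H_T^*(\cF_{\varpi^\lambda})_K$, adding $\cF$ to the notation when necessary.
By (E1), $H_K=\bigoplus_\lambda H_\lambda$.
By \eqref{eqn:free}, the maps $\res_{\varpi^\lambda}$ define a $K$-linear map
\[
\theta\colon K\otimes V=\bigoplus_\lambda K\otimes V_\lambda\longrightarrow\bigoplus_\lambda H_\lambda=H_K,
\]
which is natural in $\cF$.

\medskip
\noindent\emph{Step 1: $\theta$ is an isomorphism.}
The parity of $d(\lambda)$ is constant on each component of $\Gr$.
By \eqref{eqn:free}, the long exact sequences attached to unions of semi-infinite orbits therefore break into short exact sequences.
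So for a locally closed union $Z$ of such orbits, $H^*_{T,Z}(\cF)$ is an iterated extension of the modules $R\otimes V_\nu$ with $S_\nu\subset Z$.
In particular it is free, and $H\subset H_K$.

It also follows that $H_{\leq\lambda}:=H^*_{T,S_{\leq\lambda}}(\cF)$ is the kernel of the restriction $H\to H_T^*(\Gr\setminus S_{\leq\lambda},\cF)$.
The target is free, so by (E1) it embeds in $\bigoplus_{\nu\not\leq\lambda}H_\nu$.
Hence
\begin{equation}\label{eqn:support}
H_{\leq\lambda}=H\cap\bigoplus_{\nu\leq\lambda}H_\nu.
\end{equation}
The same holds with $<$ in place of $\leq$.
Taking the $\lambda$-component thus identifies $K\otimes V_\lambda=(H_{\leq\lambda}/H_{<\lambda})_K$ with $H_\lambda$, and this identification is $\theta$.

\medskip
\noindent\emph{Step 2: $\theta$ is monoidal.}
By (E2), the product in (S2) extends $R$-bilinearly to $H$, and then $K$-bilinearly to $H_K$.
We claim that
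\begin{equation}\label{eqn:graded}
H_\lambda(\cF)\cdot H_{\lambda'}(\cF')\subset H_{\lambda+\lambda'}(\cF\star\cF').
\end{equation}
The fixed points of $\widetilde\Gr$ are the points $[\varpi^\nu,\varpi^{\nu'}]$, and $\mathrm m$ sends such a point to $\varpi^{\nu+\nu'}$.
Since $\varpi^\nu\in LT$ commutes with the torus, the restriction of $a\cdot b$ to this point is the product of $\res_{\varpi^\nu}(a)$ and $\res_{\varpi^{\nu'}}(b)$.
(For $L^+G$-equivariant classes this is immediate from the formula $p_1^*a\cup p_2^*b$, and the general case follows by bilinearity.)
So if $a\in H_\lambda(\cF)$ and $b\in H_{\lambda'}(\cF')$, then $a\cdot b$ vanishes at every fixed point of $\mathrm m^{-1}(\varpi^\eta)$ for $\eta\neq\lambda+\lambda'$.
By proper base change and (E1), its $\eta$-component is zero.
This proves \eqref{eqn:graded}.

Let $v\in V_\lambda$.
The module $H_{<\lambda}$ lives in degrees greater than $d(\lambda)$, so $v$ has a unique lift $\tilde v\in H_{\leq\lambda}$ of degree $d(\lambda)$.
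Its $\lambda$-component is $\theta(v)$, and by (S1) its image in the ordinary cohomology $V$ is $v$.
Let $v'$ be a vector of weight $\lambda'$ in $\mathscr S_G(\cF')$.
By \eqref{eqn:support} and \eqref{eqn:graded}, the class $\tilde v\cdot\tilde v'$ belongs to $H_{\leq\lambda+\lambda'}(\cF\star\cF')$.
It has degree $d(\lambda+\lambda')$, and by (S2) its image in ordinary cohomology is $v\otimes v'$.
It is therefore the lift of $v\otimes v'$.
Taking $(\lambda+\lambda')$-components gives
\[
\theta(v\otimes v')=\theta(v)\cdot\theta(v').
\]

\medskip
\noindent\emph{Step 3: Tannakian duality.}
Let $w\in W$.
Its normalizer action on $H_K$ is semilinear, natural in $\cF$, and compatible with products by (E2).
It sends $H_\lambda$ onto $H_{w\lambda}$, because $\dot w\varpi^\lambda=\varpi^{w\lambda}$.
Define a $K$-linear automorphism $n_w$ of $K\otimes V$ by
\[
n_w(v)=\theta^{-1}(w\cdot\theta(v))\qquad(v\in V).
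\]
By Steps 1 and 2, it is natural in $\cF$ and compatible with tensor products.
By the definition of $\check G$, this means that $n_w\in\check G(K)$.

In every representation, $n_w$ carries the weight space $\lambda$ onto the weight space $w\lambda$.
If $\check w\in N_{\check G}(\check T)(\Qlb)$ represents $w$, then $\check w^{-1}n_w$ preserves all weight spaces.
So it centralizes $\check T$, and it lies in $\check T(K)$.
Since $\check T$ acts trivially on $V_0$, we conclude that
\[
w\cdot\theta(v)=\theta(n_wv)=\theta(\check wv)\qquad(v\in V_0).
\]
As $\theta|_{V_0}=\res_o$, the proposition follows.
\end{proof}

\subsection{Weyl group action on the Springer side}\label{ssc:Springeraction}

Let $a\colon\fk u\hookrightarrow\widetilde\cN$ be the fiber over the base point of $\bar G/\bar B$.
It is smooth of codimension $r$, so it has a $\bar T$-equivariant Thom class $\tau\colon a_*\Qlb\to\Qlb[2r]$.
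The composite $\mu_\cN\circ a$ is the inclusion $\fk u\subset\cN$.
Hence $\mu_{\cN*}\tau$ is a class $c\in H^0_{T,\fk u}(\Spr)$.

\begin{prop}\label{prop:Springer}
For $M\in\Perv_{\bar G}(\cN,\Qlb)$, the map
\[
\beta\colon\Hom(\Spr,M)\to H^0_{T,\fk u}(M),\qquad f\mapsto f_*(c),
\]
is an isomorphism.
For $w\in W$, acting on $H_T^*(M_0)$ by the normalizer action, we have
\[
\res_0\,\beta(w\cdot f)=\varepsilon(w)\;w\cdot\res_0\,\beta(f).
\]
\end{prop}

\begin{proof}
Put $\cA=\mu_\cN^!M$.
Adjunction in the equivariant derived category identifies $\beta$ with the composite
\[
H_{\bar G}^{-2r}(\widetilde\cN,\cA)\longrightarrow H_T^{-2r}(\fk u,a^*\cA)\xrightarrow{\ \cup\,\tau\ }H_T^0(\fk u,a^!\cA).
\]
The first map is bijective because $\widetilde\cN=\bar G\times^{\bar B}\fk u$ and $\bar B/\bar T$ is an affine space.
For the second, let $\bar U^-$ be the opposite unipotent subgroup.
On the open neighborhood $\bar U^-\times\fk u$ of $\fk u$, the complex $\cA$ is pulled back from $\fk u$, by equivariance.
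Hence $\tau$ induces an isomorphism $a^*\cA[-2r]\cong a^!\cA$.
This proves that $\beta$ is bijective.

A morphism $f$ commutes with $\res_0$ and with the normalizer action.
For the second assertion it is therefore enough to prove
\begin{equation}\label{eqn:sign}
\sigma(w)^{-1}c_0=\varepsilon(w)\;w\cdot c_0,\qquad\text{where }c_0=\res_0(c)\in H_T^{2r}(\bar G/\bar B).
\end{equation}
Restriction to the fixed points embeds the free $R$-module $H_T^*(\bar G/\bar B)$ into the module of functions $\phi\colon W\to R$.
In these terms the two actions are
\begin{equation}\label{eqn:twoactions}
(w\cdot\phi)(x)=w\bigl(\phi(w^{-1}x)\bigr),\qquad(\sigma(w)\phi)(x)=\phi(xw).
\end{equation}
The first formula is the definition of the normalizer action.
For the second, choose $h\in\fk t_\rs$.
Restricting $\Groth$ to the fixed points $0$ and $h$ of $\fk g$ gives $\sigma$-equivariant maps
\[
H_T^*(\bar G/\bar B)\xleftarrow{\ \sim\ }H_T^*(\widetilde{\fk g})\longrightarrow H_T^*(\mu_{\fk g}^{-1}(h)).
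\]
The inverse of the left map is pullback along the vector bundle $\widetilde{\fk g}\to\bar G/\bar B$.
The fiber over $h$ consists of the points $(\dot x\bar T,x^{-1}h)$, one above each fixed point $\dot x\bar B$.
So the composite is the restriction to the fixed points.
The deck transformation \eqref{eqn:deck} sends the point indexed by $x$ to the point indexed by $xw$, which proves \eqref{eqn:twoactions}.

Finally, $c_0$ is the restriction of the Thom class to the zero section of $\widetilde\cN$, that is, the class of the base point of $\bar G/\bar B$.
As a function on $W$ it is supported at $1$, with value $e=\pm\prod_{\alpha>0}\alpha$.
By \eqref{eqn:twoactions}, both $\sigma(w)^{-1}c_0$ and $w\cdot c_0$ are supported at $w$.
Their values there are $e$ and $w(e)=\varepsilon(w)e$, respectively.
This proves \eqref{eqn:sign}.
\end{proof}

\subsection{Proof of main theorem}\label{ssc:proof}

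\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cF\in\Perv_{L^+G}(\Gr^{\sm},\Qlb)$, and put $V=\mathscr S_G^{\sm}(\cF)$ and $M=\pi_*j^*\cF$.
By Proposition \ref{prop:finite}, we have $\pi^{-1}(\fk u)=S_0\cap\Gr^{\sm}$ and $\pi^{-1}(0)=\{o\}$.
Base change therefore gives the two unlabeled isomorphisms in the diagram
\[
\xymatrix@C=28pt{
\mathbb S_G(M)\ar[r]^-{\beta}_-{\sim}
&H^0_{T,\fk u}(M)\ar[r]_-{\sim}\ar[d]_{\res_0}
&H^0_{T,S_0}(\cF)\ar[d]^{\res_o}\ar@{=}[r]&V_0\\
&H_T^*(M_0)_K\ar[r]_-{\sim}&H_T^*(\cF_o)_K.
}
\]
The square commutes, since both routes forget the supports to reach $H_T^0(\cN,M)=H_T^0(\cM,j^*\cF)$ and then restrict to $o$.
The isomorphism $M_0\cong\cF_o$ is $\bar G$-equivariant, so the bottom arrow respects the normalizer actions.
Here the normalizer actions defined by $\bar G$ and by $L^+G$ coincide, because a representative $\dot w\in G_\ZZ(\ZZ)$ has the same image in $L^CG$ through either group.

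Let $\kappa\colon\mathbb S_G(M)\to V_0$ be the composite of the top row.
By Proposition \ref{prop:Springer} and then Proposition \ref{prop:Satake},
\[
\res_o\,\kappa(w\cdot f)=\varepsilon(w)\;w\cdot\res_o\,\kappa(f)=\res_o\bigl(\varepsilon(w)\,w\cdot\kappa(f)\bigr).
\]
Since $\res_o$ is injective on $V_0$, the map $\kappa$ is an isomorphism of $W$-representations
\[
\mathbb S_G(\Psi_G(\cF))\cong V_0\otimes\varepsilon=\Phi_{\check G}(\mathscr S_G^{\sm}(\cF)).
\]
It is natural in $\cF$, and it involves no choices beyond those fixed in \S\ref{scn:notations}.
\end{proof}

\begin{thebibliography}{GKM}

\bibitem[AH]{AH} P.~N. Achar and A. Henderson, \emph{Geometric Satake, Springer correspondence, and small representations}, Selecta Math. \textbf{19} (2013); arXiv:1108.4999.

\bibitem[AHR]{AHR} P.~N. Achar, A. Henderson and S. Riche, \emph{Geometric Satake, Springer correspondence, and small representations II}, Represent. Theory \textbf{19} (2015); arXiv:1205.5089.

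\bibitem[Ba1]{Ban} K. Bando, \emph{Geometric Satake equivalence in mixed characteristic and Springer correspondence}, arXiv:2101.11813.

\bibitem[Ba2]{Ban2} K. Bando, \emph{Two monoidal structures on Satake category in mixed characteristic}, arXiv:2302.07376.

\bibitem[BKK]{BKK} P. Baumann, J. Kamnitzer and A. Knutson, \emph{The Mirkovi\'c--Vilonen basis and Duistermaat--Heckman measures}, Acta Math. \textbf{227} (2021); arXiv:1905.08460.

\bibitem[BS]{BS} B. Bhatt and P. Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. \textbf{209} (2017).

\bibitem[Bo]{Bor} A. Borel, \emph{Linear algebraic groups}, second edition, Graduate Texts in Mathematics 126, Springer, 1991.

\bibitem[FS]{FS} L. Fargues and P. Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.

\bibitem[GR]{GR} V. Ginzburg and S. Riche, \emph{Differential operators on $G/U$ and the affine Grassmannian}, J. Inst. Math. Jussieu \textbf{14} (2015); arXiv:1306.6754.

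\bibitem[GKM]{GKM} M. Goresky, R. Kottwitz and R. MacPherson, \emph{Equivariant cohomology, Koszul duality, and the localization theorem}, Invent. Math. \textbf{131} (1998).

\bibitem[Ho]{Hot} R. Hotta, \emph{On Joseph's construction of Weyl group representations}, T\^ohoku Math. J. \textbf{36} (1984).

\bibitem[Ja]{Jan} J.~C. Jantzen, \emph{Nilpotent orbits in representation theory}, in: Lie theory, Progress in Mathematics 228, Birkh\"auser, 2004.

\bibitem[Jo]{Jos} A. Joseph, \emph{On the variety of a highest weight module}, J. Algebra \textbf{88} (1984).

\bibitem[MV]{MV} I. Mirkovi\'c and K. Vilonen, \emph{Geometric Langlands duality and representations of algebraic groups over commutative rings}, Ann. of Math. \textbf{166} (2007).

\bibitem[Mu]{Mut} D. Muthiah, \emph{Weyl group action on weight zero Mirkovi\'c--Vilonen basis and equivariant multiplicities}, arXiv:1811.04524.

\bibitem[YZ]{YZ} Z. Yun and X. Zhu, \emph{Integral homology of loop groups via Langlands dual groups}, Represent. Theory \textbf{15} (2011); arXiv:0909.5487.

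\bibitem[Zh1]{Zhumixed} X. Zhu, \emph{Affine Grassmannians and the geometric Satake in mixed characteristic}, Ann. of Math. \textbf{185} (2017); arXiv:1407.8519.

\bibitem[Zh2]{Zhueq} X. Zhu, \emph{An introduction to affine Grassmannians and the geometric Satake equivalence}, in: Geometry of moduli spaces and representation theory, IAS/Park City Math. Ser. 24, 2017; arXiv:1603.05593.

\end{thebibliography}
\end{document}
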